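\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{induction}{Induction hypothesis}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
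\newcommand{\z}{{\boldsymbol z}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\bL}{{\boldsymbol\Lambda}}
\newcommand{\bB}{{\boldsymbol B}}
\newcommand{\bQ}{{\boldsymbol Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[1]{\langle#1\rangle}

\begin{document}

\title{Localization for multi-particle continuous Anderson Hamiltonians by a single doubling inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klein and Nguyen on the multi-particle continuous Anderson Hamiltonian without a covering condition: near the bottom of the spectrum it exhibits Anderson localization, finite multiplicity of eigenvalues, decay of eigenfunction correlations, and strong dynamical localization. Their four multiscale analyses are replaced by one inequality for a fractional moment of the resolvent, whose exponent is lowered each time the scale doubles. A finite difference formula then handles all energies at once, and the Wegner estimate is derived from qualitative unique continuation. For each fixed Hamiltonian we also recover their finite volume criterion, with probabilities improved from $e^{-L^\zeta}$ to $e^{-mL/\log L}$.
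\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} Primary 82B44; Secondary 47B80, 60H25.

\medskip\noindent\textbf{Keywords.} Multi-particle localization, multiscale analysis, fractional moments, dynamical localization, Wegner estimates.

\tableofcontents

\section*{Introduction}

We consider a fixed number of quantum particles in $\R^d$ that repel each other at short range and move in the same alloy-type random potential.

On the lattice, localization for such systems is due to Chulaevsky and Suhov \cite{CS} and to Aizenman and Warzel \cite{AW}. The first continuum result is that of Chulaevsky, Boutet de Monvel and Suhov \cite{CBS}. Klein and Nguyen \cite{KN} obtained stronger forms of localization and did not assume that the single site potentials cover $\R^d$. They adapted the bootstrap method of Germinet and Klein \cite{GK1}, which chains together four multiscale analyses, and they based their Wegner estimate on quantitative unique continuation.

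Other approaches have been developed under stronger assumptions. Fauser and Warzel \cite{FW} use fractional moments under a covering condition; they obtain exponential dynamical localization, which we do not claim. Chulaevsky \cite{C2} uses a fixed energy multiscale analysis for single site potentials that add up to a constant. For one particle on the lattice, he also merged the first stages of the bootstrap into one adaptive scheme \cite{C3}.

In this article we prove the localization theorem of \cite{KN} with a single induction on scales. Write $[X]_t=(\E X^{1/t})^t$, and let $X_r$ measure the size of a finite volume resolvent $R$ across a distance $r$. When the particles stay together, expanding $R$ at both ends gives, roughly,
\[
X_{2r}\le r^{C}\norm R\,X_r'X_r''\qquad\text{with $X_r'$ and $X_r''$ independent}.
\]
The Wegner estimate bounds $[\norm R]_2$ by a power of $r$, so H\"older's inequality yields
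\[
[X_{2r}]_{t+2}\le r^{C'}[X_r]_t^2 .
\]
We simply iterate this and let $t$ grow. The result is $[X_r]_t\le e^{-cr}$ with $t$ of order $\log r$. Starting with $t$ of that order also takes care of initial probabilities that are small but independent of the scale. There is no counting or merging of bad boxes, no nonresonance condition on intermediate boxes, and no induction for energy intervals. Nor do we need spectral averaging, or the volume independent a priori bounds of the fractional moment method.

Section~\ref{smain} states the results. The Wegner estimates are proved in Section~\ref{sweg}, with the help of a compactness argument given in Appendix~\ref{aucp}. Section~\ref{stool} collects the resolvent estimates and Section~\ref{sinit} verifies the initial step. The doubling argument and the passage to energy intervals occupy Section~\ref{smsa}, and localization is deduced in Section~\ref{sloc}. Appendix~\ref{anu} concerns an exponent in the statement of the theorem. Beyond textbook facts we quote two classical results: weak unique continuation, and the existence of polynomially bounded generalized eigenfunctions.

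The closest antecedent of our recursion is the rescaling inequality of \cite{AW,FW}, which has a fixed exponent. The Hausdorff distance and the separate treatment of clustered configurations come from \cite{AW}, and partially interactive boxes from \cite{CS}. Expanding from both ends is an idea of Spencer \cite{Sp}. Passing from one energy to an interval by Fubini's theorem and a two-volume Wegner estimate follows \cite{MS,ETV,C1}; we add an interpolation step, an elementary relative of the two-constants theorem, which preserves exponential decay. The Wegner estimate uses Stollmann's monotonicity argument \cite{St}, and Section~\ref{sloc} adapts \cite{vDK,GK1,GK2}. We have not seen scale dependent exponents used in this way before.

\section{Definitions and main results}\label{smain}

Points of $\R^{nd}$ are written $\x=(x_1,\dots,x_n)$, and distances are taken in the maximum norm $\norm\cdot$. The \emph{box} $\Lambda_L(x)\subset\R^d$ or $\bL_L(\x)\subset\R^{nd}$ is the open cube with the given center and side $L$. We write $\chi_\x$ for the indicator of $\bL_1(\x)$ and $\norm f_S$ for the norm in $L^2(S)$. We also set $\scal\x=(1+\norm\x^2)^{1/2}$, $\diam\x=\max_{i,j}\norm{x_i-x_j}$, and
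\[
d_H(\x,\y)=\max\Bigl\{\max_i\min_j\norm{x_i-y_j},\ \max_j\min_i\norm{x_i-y_j}\Bigr\}.
\]

\begin{definition}
The $n$-particle Anderson Hamiltonian on $L^2(\R^{nd})$ is
\[
H^{(n)}_\bom=-\Delta+\sum_{i=1}^n\sum_{k\in\Z^d}\omega_k\,u(x_i-k)+U(\x),\qquad U(\x)=\sum_{i<j}\widetilde U(x_i-x_j),
\]
under the following assumptions.
\begin{enumerate}[(i)]
\item The $\omega_k$ are independent with a common law $\mu$, which has a bounded density $\rho$, and $\{0,M_+\}\subset\supp\mu\subset[0,M_+]$ for some $M_+>0$.
\item $u$ is measurable and $u_-\chi_{\Lambda_{\delta_-}(0)}\le u\le\chi_{\Lambda_{\delta_+}(0)}$ with $u_-,\delta_\pm>0$. We may assume $\delta_-\le1\le\delta_+$.
\item $\widetilde U\ge0$ is bounded, measurable and even, and vanishes for $\norm y>r_U$.
\end{enumerate}
\end{definition}

The data $d,\mu,u,\widetilde U$ are fixed from now on. Our main goal is \cite[Theorem~1.2]{KN}.

\begin{theorem}\label{tloc}
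Let $N\in\N$ and $\nu_N>Nd/2$, and let $T$ be multiplication by $\scal\x^{\nu_N}$. There are $E_N>0$ and $M>0$ such that the following holds for $H=H^{(N)}_\bom$ and $I=[0,E_N)$, and for all $\x,\y\in\R^{Nd}$.
\begin{enumerate}[(i)]
\item Almost surely:
\begin{enumerate}[(a)]
\item \emph{(Anderson localization)} The spectrum of $H$ in $I$ is pure point, and for $E\in I$ and $\psi\in\ker(H-E)$,
\begin{equation}\label{eexp}
\norm{\chi_\x\psi}\le C_{\bom,E}\norm{T^{-1}\psi}\,e^{-M\norm\x}.
\end{equation}
\item \emph{(Finite multiplicity)} $\dim\ker(H-E)<\infty$ for every $E\in I$.
\item \emph{(SUDEC)} For $\zeta\in(0,1)$, $\nu>\nu_N$, $E\in I$ and $\phi,\psi\in\ker(H-E)$,
\begin{equation}\label{esudec}
\norm{\chi_\x\phi}\norm{\chi_\y\psi}\le C_{\bom,\zeta,\nu}\norm{T^{-1}\phi}\norm{T^{-1}\psi}\scal\x^{2\nu}e^{-d_H(\x,\y)^\zeta}.
\end{equation}
\end{enumerate}
\item \emph{(Dynamical localization)} For $\zeta\in(0,1)$,
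\begin{equation}\label{edyn}
\E\Bigl\{\sup_{|g|\le1}\norm{\chi_\x\chi_I(H)g(H)\chi_\y}\Bigr\}\le C_\zeta\,e^{-d_H(\x,\y)^\zeta},
\end{equation}
where $g$ ranges over Borel functions, among them $g(s)=e^{its}$.
\end{enumerate}
\end{theorem}

In \cite{KN} the constant in \eqref{edyn} may depend on $\y$, and the exponent $\nu$ in \eqref{esudec} is not specified. We allow every $\nu>\nu_N$; Appendix~\ref{anu} shows that $\nu=\nu_N$ is impossible in general.

We use the same finite volume operators as \cite{KN}.

\begin{definition}
A \emph{rectangle} is a set $\bL=\Lambda_1\times\dots\times\Lambda_n$, where each $\Lambda_i\subset\R^d$ is a product of bounded open intervals. On $L^2(\bL)$, with Dirichlet boundary condition, let
\[
H_\bL=-\Delta_\bL+\sum_{i=1}^n\sum_{k\in\Lambda_i\cap\Z^d}\omega_k\,u(x_i-k)+U(\x),\qquad R_\bL(E)=(H_\bL-E)^{-1}.
\]
For a box $\bL$ of side $L>1$, put $G_\bL(E)=1$ if $E\in\sigma(H_\bL)$, and otherwise
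\[
G_\bL(E)=\min\Bigl\{1,\ \sup\bigl\{\norm{\chi_\y R_\bL(E)\chi_\x}:\ \x,\y\in\bL,\ \norm{\x-\y}\ge\tfrac L{100}\bigr\}\Bigr\}.
\]
The box is \emph{$(\theta,E)$-suitable} if $G_\bL(E)\le L^{-\theta}$. It is \emph{$(m,E)$-regular} if $E\notin\sigma(H_\bL)$ and $\norm{\chi_\y R_\bL(E)\chi_\x}\le e^{-m\norm{\x-\y}}$ for the same pairs $\x,\y$.
\end{definition}

Thus $G_\bL(E)\le e^{-mL}$ implies $(m,E)$-regularity. The proof also gives the finite volume criterion \cite[Theorem~1.6]{KN}, in the following form.

\begin{theorem}\label{tmsa}
There are numbers $p_0(n)=p_0(d,n)>0$ with the following property. Let $N\in\N$, $\theta>8Nd$ and $E^{(N)}>0$, and put $E^{(n)}=2^{N-n}E^{(N)}$. There is $\cL$ such that, if for some $L_0\ge\cL$
\begin{equation}\label{ehyp}
\sup_{\x\in\R^{nd}}\P\{\bL_{L_0}(\x)\text{ is not $(\theta,E)$-suitable}\}\le p_0(n)\quad\text{for } n\le N,\ E\le E^{(n)},
\end{equation}
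then there is $m>0$ such that for all large $L$, all $n\le N$ and all $\x,\y\in\R^{nd}$:
\begin{enumerate}[(i)]
\item $\P\{\bL_L(\x)\text{ is not $(m,E)$-regular}\}\le e^{-mL/\log L}$ for each $E\le E^{(n)}$.
\item If $d_H(\x,\y)\ge L$, then, outside an event of probability at most $e^{-mL/\log L}$, for every $E\le E^{(n)}$ one of $\bL_L(\x)$, $\bL_L(\y)$ is $(m,E)$-regular.
\end{enumerate}
Moreover, the conclusions of Theorem~\ref{tloc} then hold with $I=[0,E^{(N)}]$.
\end{theorem}

\begin{remark}
In \cite{KN} the probabilities are $e^{-L^\zeta}$, the mass depends on $\zeta<1$, and (ii) is stated for short energy intervals. On the other hand, our $\cL$ depends on the fixed Hamiltonian through the estimates for fewer particles. For $N\ge2$ we do not assert that it is uniform over laws $\mu$ with given $\norm\rho_\infty$ and $M_+$, as the list of parameters in \cite[Theorem~1.6]{KN} would suggest. The induction there also uses the estimates for fewer particles at the initial scale; see \cite[Lemma~5.1 and Proposition~5.2]{KN}. This point has no bearing on Theorem~\ref{tloc}.
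\end{remark}

\textbf{Conventions.} Below, $n$ is the number of particles, $D=nd$, and $E_*>0$ is an upper bound on the energy. The constants $C,c>0$ and the meaning of ``large'' may depend on the Hamiltonian, $n$ and $E_*$. They do not depend on scales, positions, $E$ or $\bom$ unless we say so.

\section{The Wegner estimates}\label{sweg}

If the sides of $\bL$ are at most $L$, where $L\ge1$, then
\begin{equation}\label{eweyl}
H_\bL\ge-\Delta_\bL,\quad\text{and $-\Delta_\bL$ has at most $CL^D$ eigenvalues in $[0,E_*+2]$.}
\end{equation}

\begin{theorem}\label{tweg}
Let $\bL$ be a rectangle with sides in $[2,L]$, and let $1\le i\le n$, $E\le E_*+1$ and $\eps>0$. Conditionally on the variables $\omega_k$ with $k\notin\Lambda_i$,
\[
\P\{\dist(E,\sigma(H_\bL))\le\eps\}\le C\eps L^{2D}.
\]
\end{theorem}

\begin{proof}
Let $\boldsymbol e$ be the indicator of $S=\Lambda_i\cap\Z^d$. Replacing $\bom$ by $\bom+t\boldsymbol e$ adds $tW$ to $H_\bL$, where $W\le C$ and
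\[
W(\x)\ge\sum_{k\in S}u(x_i-k)\ge u_-\sum_{\bk\in\bL\cap\Z^D}\chi_{\bL_{\delta_-}(\bk)}(\x).
\]
By Theorem~\ref{tucp} there is a constant $\kappa\in(0,1)$ such that $\scal{\psi,W\psi}\ge\kappa$ for every normalized eigenfunction of $H_\bL+tW$, $0\le t\le1$, with eigenvalue at most $E_*+2$. The $j$th eigenvalue $\lambda_j(\bom+t\boldsymbol e)$ is continuous, nondecreasing and piecewise analytic in $t$. By first order perturbation theory, its derivative is at least $\kappa$ as long as $\lambda_j\le E_*+2$.

Put $t=3\eps/\kappa$. We may assume $t\le1$, since otherwise the claim is trivial. Let $F$ be the indicator of $\{\lambda_j>E+\eps\}$; it is nondecreasing in each $\omega_k$. If $|\lambda_j(\bom)-E|\le\eps$, then $F(\bom)=0$ and $F(\bom+t\boldsymbol e)=1$. Write $F(\bom+t\boldsymbol e)-F(\bom)$ as a sum of $|S|$ increments, shifting one variable at a time. As a function of the variable being shifted, each increment is the indicator of an interval of length at most $t$. Hence
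\[
\P\{|\lambda_j-E|\le\eps\}\le|S|\,\norm\rho_\infty t\le C\eps L^d.
\]
By \eqref{eweyl}, only the indices $j\le CL^D$ contribute.
\end{proof}

\begin{corollary}\label{cweg}
Let $d_H(\x,\y)\ge L\ge2$. The probability that $H_{\bL_L(\x)}$ and $H_{\bL_L(\y)}$ have eigenvalues in $[0,E_*+1]$ within $\eps$ of each other is at most $C\eps L^{3D}$.
\end{corollary}

\begin{proof}
After possibly exchanging $\x$ and $\y$, some $\Lambda_L(x_i)$ misses every $\Lambda_L(y_j)$. Conditioning on the variables outside $\Lambda_L(x_i)$ fixes $H_{\bL_L(\y)}$. Apply Theorem~\ref{tweg} at each of its at most $CL^D$ eigenvalues in $[0,E_*+1]$.
\end{proof}

\section{Tools for the doubling argument}\label{stool}

\subsection{Fractional moments}

For a random variable $X\ge0$ and $t>0$, let $[X]_t=(\E X^{1/t})^t$. If $X$ and $Y$ are independent, then $[XY]_t=[X]_t[Y]_t$. Also
\begin{equation}\label{ecomp}
[X]_t\le[X]_s^{\min\{1,t/s\}}\qquad\text{if }0\le X\le1,
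\end{equation}
by Jensen's inequality when $t\ge s$, and because $X^{1/t}\le X^{1/s}$ when $t\le s$.

Let $\bL$ have sides in $[2,L]$ and let $E\le E_*$. By Theorem~\ref{tweg}, $R_\bL(E)$ exists almost surely and $\P\{\norm{R_\bL(E)}\ge v\}\le CL^{2D}/v$. Integration gives $[\norm{R_\bL(E)}]_2\le CL^{2D}$. Apply H\"older's inequality and bound a maximum by a sum. For arbitrary random variables $Y_1,\dots,Y_J\ge0$ this gives
\begin{equation}\label{eholder}
\Bigl[\norm{R_\bL(E)}\max_{j\le J}Y_j\Bigr]_{t+2}\le CL^{2D}J^t\max_{j\le J}\,[Y_j]_t,
\end{equation}
with $C$ independent of $t$ and $J$.

\begin{definition}
We say that $\cP(n,E_*)$ holds if there is $m>0$ such that
\[
[G_\bL(E)]_{\log L}\le e^{-mL}
\]
for all large $L$, all $n$-particle boxes $\bL$ of side $L$, and all $E\le E_*$.
\end{definition}

By Markov's inequality, this bound implies
\begin{equation}\label{emarkov}
\P\{G_\bL(E)>e^{-mL/2}\}\le e^{-mL/(2\log L)}.
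\end{equation}

\subsection{Deterministic resolvent estimates}

Write $H_\bL=-\Delta_\bL+V$, so that $V\ge0$. For $v$ in the domain of $H_\bL$ and a real Lipschitz function $h$, integration by parts gives
\begin{equation}\label{eims}
\norm{\nabla(hv)}^2+\scal{hv,(V-E)hv}=\operatorname{Re}\scal{h^2v,(H_\bL-E)v}+\norm{\,|\nabla h|\,v}^2 .
\end{equation}
Suppose $H_\bL\ge E+\eta$ with $\eta>0$, and take $h=e^{\pm\sqrt{\eta/2}\,\xi}$, where $\xi$ is one of the $D$ coordinates. Then \eqref{eims} yields $\norm{hR_\bL(E)h^{-1}}\le2/\eta$. For a box of side $L$ we obtain the Combes--Thomas estimate
\begin{equation}\label{ect}
G_\bL(E)\le\tfrac2\eta\,e^{-\sqrt{\eta/2}\,(L/100-1)} .
\end{equation}
In particular, $G_\bL(E)\le e^{-L/200}$ for $E\le-1$ and large $L$.

The next lemma is the usual geometric resolvent identity. Put $\delta=\delta_++2$.

\begin{lemma}\label{lgri}
Let $\bQ$ be a box of side $L$, and let $\bL'\subset\bL$ be rectangles with $\bL\cap\bQ\subset\bL'$. We also allow $\bL=\R^D$, with $H_\bL=H^{(n)}_\bom$. Let $\x\in\bL$ satisfy $\dist(\x,\bQ^c)\ge\delta+1$, and let $E\le E_*$, $E\notin\sigma(H_{\bL'})$. Then there are bounded operators $A=\chi_\bQ A$ and $\Gamma=\chi_\bQ\Gamma$ on $L^2(\bL)$, with $\Ran A$ in the domain of $H_\bL$, such that
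\begin{gather}
(H_\bL-E)A=\chi_\x-\Gamma,\label{egri}\\
\norm\Gamma\le CL^D\sup\bigl\{\norm{\chi_\w R_{\bL'}(E)\chi_\x}:\ \w\in\bL\cap\bQ,\ \dist(\w,\bQ^c)<\delta\bigr\}.\label{egamma}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varrho=\dist(\cdot,\bQ^c)$. Choose a smooth $\varphi$, with first and second derivatives bounded by $C$, that equals $0$ where $\varrho\le\delta_+$ and $1$ where $\varrho\ge\delta_++1$. On $\bL\cap\supp\varphi$ only sites in the factors of $\bQ$ contribute to the potentials, so those of $H_\bL$ and $H_{\bL'}$ agree there. Hence \eqref{egri} holds with
\[
A=\varphi R_{\bL'}(E)\chi_\x,\qquad\Gamma=(2\nabla\varphi\cdot\nabla+\Delta\varphi)R_{\bL'}(E)\chi_\x .
\]
Let $S=\{\z\in\bL:0<\varrho(\z)<\delta\}$. Choose $0\le h\le1$ with $|\nabla h|\le C$, equal to $1$ on $\supp\nabla\varphi$ and to $0$ outside $\{0<\varrho<\delta\}$. Apply \eqref{eims} on $\bL'$ to $v=R_{\bL'}(E)\chi_\x f$. Since $h\chi_\x=0$ and $V\ge0$, we get $\norm{\nabla(hv)}\le C\norm v_S$, and so $\norm{\Gamma f}\le C\norm v_S$. Finally, $S$ is covered by $CL^D$ unit boxes centered in $S$.
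\end{proof}

If also $E\notin\sigma(H_\bL)$, then \eqref{egri} reads $R_\bL(E)\chi_\x=A+R_\bL(E)\Gamma$.

\begin{lemma}\label{lone}
Let $\lambda$ be large and let $\bL$ be a rectangle with sides in $[\lambda,L]$. There is a nonrandom family of at most $(4L/\lambda)^D$ boxes of side $\lambda$ such that each $\x\in\bL$ lies in a member $\bB$ satisfying
\[
\norm{\chi_\y R_\bL(E)\chi_\x}\le C\lambda^D\norm{R_\bL(E)}\,G_\bB(E)
\]
whenever $\norm{\x-\y}\ge\lambda$, $E\le E_*$ and $E\notin\sigma(H_\bL)$.
\end{lemma}

\begin{proof}
Take $\z\in\frac\lambda2\Z^D$ with $\norm{\x-\z}\le\lambda/4$; at most $(4L/\lambda)^D$ points $\z$ occur. Let $\bQ=\bL_\lambda(\z)$, and translate $\bQ$ to a box $\bB$ with $\bL\cap\bQ\subset\bB\subset\bL$. The claim is trivial if $G_\bB(E)=1$. Otherwise apply Lemma~\ref{lgri} with $\bL'=\bB$. We have $\chi_\y A=0$, and the points $\w$ in \eqref{egamma} satisfy $\norm{\w-\x}\ge\lambda/4-\delta\ge\lambda/100$.
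\end{proof}

\subsection{Partially interactive boxes}

A box $\bB=\prod_iB_i$ is \emph{partially interactive} if there is $\emptyset\ne\cJ\subsetneq\{1,\dots,n\}$ with $\dist(B_i,B_j)>r_U$ for all $i\in\cJ$, $j\notin\cJ$.

\begin{lemma}\label{lpi}
Assume $\cP(j,E_*)$ for all $j<n$. There is $c>0$ such that $[G_\bB(E)]_{\log\lambda}\le e^{-c\lambda}$ for all $E\le E_*$ and all partially interactive $n$-particle boxes $\bB$ of large side $\lambda$.
\end{lemma}

\begin{proof}
Write $\bB=\bB'\times\bB''$ according to $\cJ$. Then $H_\bB=H_{\bB'}\otimes1+1\otimes H_{\bB''}$, and the two operators are independent. If $P_s$ are the eigenprojections of $H_{\bB''}$, then $R_\bB(E)=\bigoplus_sR_{\bB'}(E-s)\otimes P_s$, and symmetrically. Two points at distance at least $\lambda/100$ are that far apart in one of the two factors. Therefore
\[
G_\bB(E)\le\max\Bigl\{\sup_{s\in\sigma(H_{\bB''})}G_{\bB'}(E-s),\ \sup_{s\in\sigma(H_{\bB'})}G_{\bB''}(E-s)\Bigr\}.
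\]
The terms with $s>E_*+1$ are at most $e^{-\lambda/200}$ by \eqref{ect}. There are at most $C\lambda^D$ other terms, and $E-s\le E_*$. For each of them, condition on the factor that determines $s$ and apply the hypothesis to the other factor. This gives
\[
\E\,G_\bB(E)^{1/\log\lambda}\le e^{-\lambda/(200\log\lambda)}+C\lambda^De^{-m\lambda/\log\lambda}\le e^{-c\lambda/\log\lambda}.\qedhere
\]
\end{proof}

\section{The initial step}\label{sinit}

This is a standard large deviation argument; compare \cite[Proposition~4.3]{GK3} and \cite[Section~4]{KN}.

\begin{theorem}\label{tinit}
Let $n\in\N$ and $\theta,p>0$. If $\ell$ is large, depending on these numbers, then each $n$-particle box of side $\ell$ is, with probability at least $1-p$, $(\theta,E)$-suitable for all $E\le1/\ell$.
\end{theorem}

\begin{proof}
Divide the first factor $\Lambda_1$ of the box $\bL$ into equal cubes $Q$ of side $s\in[\log^2\ell,2\log^2\ell]$. Each $Q$ has at least $s/2$ sites $k$ with $\Lambda_{\delta_-}(k)\subset Q$. Let $q=\P\{\omega_0<M_+/2\}<1$. With probability at least $1-\ell^dq^{s/2}\ge1-p$, every $Q$ has such a site with $\omega_k\ge M_+/2$.

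For this site put $S=\Lambda_{\delta_-}(k)$, and let $\bar f$ be the mean of $f\in H^1(Q)$. Poincar\'e's inequality gives $\norm{f-\bar f}_Q\le s\norm{\nabla f}_Q$, so $|\bar f|\,|S|^{1/2}\le\norm f_S+s\norm{\nabla f}_Q$. Hence
\[
\norm f_Q^2\le Cs^{d+2}\bigl(\norm{\nabla f}_Q^2+\norm f_S^2\bigr).
\]
Summing over $Q$ shows that $H_{\Lambda_1}\ge cs^{-d-2}\ge2/\ell$. Since $H_\bL\ge H_{\Lambda_1}\otimes1$, we can use \eqref{ect} with $\eta=1/\ell$. It gives $G_\bL(E)\le2\ell e^{-c\sqrt\ell}\le\ell^{-\theta}$ for $E\le1/\ell$.
\end{proof}

\section{The multi-particle multiscale analysis}\label{smsa}

\subsection{The single energy analysis}

In this subsection we fix $n$ and $E_*$ and make the following assumption, which is empty for $n=1$.

\begin{induction}
$\cP(j,E_*)$ holds for all $j<n$.
\end{induction}

\begin{proposition}\label{pstep}
There are $p_0(n)>0$, depending only on $d$ and $n$, and a scale $\cL(n,E_*)$ with the following property. If $\ell\ge\cL(n,E_*)$, $E\le E_*$, and
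\begin{equation}\label{estart}
\sup_{\x\in\R^{D}}\P\{\bL_\ell(\x)\text{ is not $(8D,E)$-suitable}\}\le p_0(n),
\end{equation}
then $[G_\bL(E)]_{\log L}\le e^{-L/(6000\ell)}$ for every $n$-particle box $\bL$ of side $L\ge200\ell$.
\end{proposition}

Fix $E$, which we drop from the notation, and a large $\ell$. Define
\[
r_0=2\ell,\quad r_{k+1}=2r_k+3\ell,\qquad\text{so that}\quad2^{k+1}\ell\le r_k\le5\cdot2^k\ell,\quad r_{k+1}\le4r_k .
\]
A \emph{$k$-rectangle} is a rectangle with sides in $[r_k/2,400r_k]$. Call $\x$ and $\y$ \emph{$r$-far} if
\[
\norm{\x-\y}\ge r/2\qquad\text{and}\qquad\max_{i,j}\norm{x_i-y_j}\ge r .
\]
This notion is designed so that the size of a cluster of particles is not lost when $r$ doubles. For a $k$-rectangle $\bL$ let
\[
X_k(\bL)=\sup\{\norm{\chi_\y R_\bL\chi_\x}:\ \x,\y\in\bL\text{ are $r_k$-far}\}.
\]

\begin{lemma}\label{ldouble}
There is $K=K(d,n)$ such that every $(k+1)$-rectangle $\bL$ satisfies
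\[
X_{k+1}(\bL)\le Cr_k^{2D}\norm{R_\bL}\max_{j\le K^{k+1}}Y_j\qquad\text{almost surely}.
\]
Here each $Y_j$ is either a product $X_k(\bL')X_k(\bL'')$ of two independent factors, or $G_\bB$ for a partially interactive box $\bB$ of side $r_k/(8n)$. The sets $\bL',\bL'',\bB$ are nonrandom.
\end{lemma}

\begin{proof}
Put $r=r_k$, and let $\x,\y\in\bL$ be $r_{k+1}$-far.

\emph{Suppose that $\diam\x\le r/2$ and $\diam\y\le r/2$.} Choose $i,j$ with $\norm{x_i-y_j}\ge2r+3\ell$, and choose $p,q\in\ell\Z^d$ within $\ell/2$ of $x_i$ and $y_j$ respectively. The boxes $\Lambda_{2r+2\ell}(p)$ and $\Lambda_{2r+2\ell}(q)$ are disjoint. Let $\bQ',\bQ''$ be their $n$th Cartesian powers, and put $\bL'=\bL\cap\bQ'$ and $\bL''=\bL\cap\bQ''$. Then $H_{\bL'}$ and $H_{\bL''}$ are independent.

We have $\dist(\x,(\bQ')^c)\ge(r+\ell)/2$, and the sides of $\bL$ are at least $r$. So the sides of $\bL'$ lie in $[r/2,3r]$, and $\bL'$ is a $k$-rectangle. If $\w\in\bL'$ and $\dist(\w,(\bQ')^c)<\delta$, then for some $l$
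\[
\norm{w_l-x_i}\ge r+\tfrac\ell2-\delta\ge r,\qquad\text{and hence}\qquad\norm{w_l-x_l}\ge\tfrac r2 .
\]
Thus $\x$ and $\w$ are $r$-far. The same reasoning applies to $\y$, and Lemma~\ref{lgri} gives
\begin{align*}
R_\bL\chi_\x&=A'+R_\bL\Gamma',&\norm{\Gamma'}&\le Cr^DX_k(\bL'),\\
\chi_\y R_\bL&=(A'')^*+(\Gamma'')^*R_\bL,&\norm{\Gamma''}&\le Cr^DX_k(\bL'').
\end{align*}
Since $\bQ'\cap\bQ''=\emptyset$, we have $\chi_\y A'=0$ and $(A'')^*\Gamma'=0$. Therefore
\[
\chi_\y R_\bL\chi_\x=\chi_\y R_\bL\Gamma'=(\Gamma'')^*R_\bL\Gamma',
\]
which gives the required bound. At most $n^2(400r_{k+1}/\ell+2)^{2d}$ pairs $(p,q)$ occur.

\emph{Suppose that $\diam\x>r/2$;} the case of $\y$ is symmetric. Join two particles of $\x$ if their distance is at most $r/(2n)$. The resulting graph is disconnected, since otherwise $\diam\x<r/2$. Hence every box of side $\lambda=r/(8n)$ containing $\x$ has two groups of factors at distance at least $2\lambda>r_U$, and is partially interactive. Apply Lemma~\ref{lone} with this $\lambda$. The number of boxes that occur is bounded in terms of $d$ and $n$.

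As $r_{k+1}/\ell\le10\cdot2^k$, the total number of terms is at most $K(d,n)^{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pstep}]
Enlarge $K$ so that $K\ge2\cdot3200^D$, and set
\[
\tau=\frac1{4\log K},\qquad p_0(n)=e^{-8D/\tau},\qquad t_k=\tau\log\ell+2k+2 .
\]
Then $\tau\log r_k\le t_k\le3\log r_k$. Let $a_k$ be the supremum of $[X_k(\bL)]_{t_k}$ over all $k$-rectangles.

Put $t=\tau\log\ell$. For a box $\bB$ of side $\ell$, \eqref{estart} gives $\E\,G_\bB^{1/t}\le2e^{-8D/\tau}$, that is, $[G_\bB]_t\le2^t\ell^{-8D}$. A $0$-rectangle has sides in $[\ell,800\ell]$, and $r_0$-far points are at distance at least $\ell$. So Lemma~\ref{lone} with $\lambda=\ell$ and \eqref{eholder} yield
\begin{equation}\label{ea0}
a_0\le C\ell^{3D}K^t\ell^{-8D}=C\ell^{-5D+1/4}.
\end{equation}

For the partially interactive boxes in Lemma~\ref{ldouble}, Lemma~\ref{lpi} and \eqref{ecomp} give $[G_\bB]_{t_k}\le e^{-cr_k}$, because $t_k\ge\tau\log r_k$. Thus Lemma~\ref{ldouble} and \eqref{eholder} give the doubling inequality
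\begin{equation}\label{edouble}
a_{k+1}\le Cr_k^{4D}K^{(k+1)t_k}\max\{a_k^2,\ e^{-cr_k}\}.
\end{equation}

The logarithm of the prefactor in \eqref{edouble} is at most
\[
\beta_k=\bigl(4D+\tfrac{k+1}4\bigr)\log\ell+C(k+1)^2,\qquad\text{and}\qquad\sum_{k\ge0}\frac{\beta_k}{2^{k+1}}\le\bigl(4D+\tfrac12\bigr)\log\ell+C .
\]
In terms of $\gamma_k=2^{-k}\log(1/a_k)$, inequality \eqref{edouble} implies
\[
\gamma_{k+1}\ge\min\{\gamma_k,c\ell\}-2^{-k-1}\beta_k .
\]
Together with \eqref{ea0} this gives, for all $k$,
\[
\gamma_k\ge\min\bigl\{\bigl(5D-\tfrac14\bigr)\log\ell-C,\ c\ell\bigr\}-\bigl(4D+\tfrac12\bigr)\log\ell-C\ge1,
\]
provided $\ell$ is large. So $a_k\le e^{-2^k}$.

Finally, given $L\ge200\ell$, choose $k$ with $100r_k\le L\le400r_k$. A box $\bL$ of side $L$ is a $k$-rectangle, and $G_\bL\le X_k(\bL)$ almost surely. Hence $[G_\bL]_{t_k}\le e^{-2^k}\le e^{-L/(2000\ell)}$. Since $t_k\le3\log L$, the claim follows from \eqref{ecomp}.
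\end{proof}

\subsection{From one energy to all energies}

\begin{proposition}\label{pint}
Assume $\cP(n,E_*)$. There is $m>0$ such that the following holds for large $L$ and $d_H(\x,\y)\ge L$. Outside an event of probability at most $e^{-mL/\log L}$,
\[
\min\{G_{\bL_L(\x)}(E),\,G_{\bL_L(\y)}(E)\}\le e^{-mL}\qquad\text{for all }E\le E_* .
\]
\end{proposition}

\begin{proof}
Let $\cP(n,E_*)$ hold with the constant $m_0\le1/50$, and put
\[
\eps=e^{-m_0L/(4\log L)},\qquad k=\lceil m_0L/4\rceil .
\]
For a box $\bL$ of side $L$, let $\mathcal B=\{E\in[-2,E_*]:G_\bL(E)>e^{-m_0L/2}\}$. By \eqref{emarkov} and Fubini's theorem, its Lebesgue measure satisfies $\E|\mathcal B|\le C\eps^2$. So $|\mathcal B|<\eps/(6k^2)$ with probability at least $1-CL^2\eps$. We claim that in this case
\begin{equation}\label{enonres}
E\le E_*\ \text{ and }\ \dist(E,\sigma(H_\bL))\ge\eps\quad\Longrightarrow\quad G_\bL(E)\le e^{-m_0L/4}.
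\end{equation}

For $E\le-1$ this follows from \eqref{ect}, so let $E>-1$. The set of $h$ such that $E-jh\in\mathcal B$ for some $1\le j\le k$ has measure at most $k|\mathcal B|<\eps/(6k)$. Choose $h\in(0,\eps/(6k))$ outside it. The resolvent identity and induction on $k$ give
\[
\sum_{j=0}^k(-1)^j\binom kjR_\bL(E-jh)=k!\,h^k\prod_{j=0}^kR_\bL(E-jh).
\]
Each of these resolvents has norm at most $2/\eps$, so the right side has norm at most $(kh)^k(2/\eps)^{k+1}\le2\eps^{-1}3^{-k}$. Solving for the term $j=0$, we find
\[
G_\bL(E)\le2^ke^{-m_0L/2}+2\eps^{-1}3^{-k}\le e^{-m_0L/4}
\]
for large $L$, since $\log2<1<\log3$. This proves \eqref{enonres}.

Now suppose that \eqref{enonres} holds for both $\bL_L(\x)$ and $\bL_L(\y)$, and that both have $G(E)>e^{-m_0L/4}$ at some $E\le E_*$. Then both operators have an eigenvalue within $\eps$ of $E$. By Corollary~\ref{cweg} this has probability at most $C\eps L^{3D}$. The proposition follows with $m=m_0/5$.
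\end{proof}

\subsection{Completing the induction on the number of particles}

\begin{corollary}\label{cbottom}
For every $N$ there is $E_N>0$ such that $\cP(n,E_N)$ holds for all $n\le N$.
\end{corollary}

\begin{proof}
Start with $E_0=1$, and suppose that $\cP(j,E_{n-1})$ holds for all $j<n$. By Theorem~\ref{tinit} there is $\ell\ge\cL(n,E_{n-1})$ such that \eqref{estart} holds for all $E\le1/\ell$. Put $E_n=\min\{E_{n-1},1/\ell\}$. Proposition~\ref{pstep} gives $\cP(n,E_n)$, and the properties for $j<n$ persist when the energy is lowered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmsa}]
Consider the pairs $j\le n\le N$ for which $\cP(i,E^{(n)})$ holds for all $i<j$. This is a property of the Hamiltonian and does not involve $L_0$. Let $\cL$ be the largest of the corresponding scales $\cL(j,E^{(n)})$.

Assume \eqref{ehyp} with $L_0\ge\cL$, and fix $n\le N$. For $j\le n$ we have $\theta>8jd$ and $E^{(n)}\le E^{(j)}$, so \eqref{estart} holds for $j$ particles with $\ell=L_0$ and all $E\le E^{(n)}$. Proposition~\ref{pstep} then gives $\cP(j,E^{(n)})$ successively for $j=1,\dots,n$. Now (i) follows from \eqref{emarkov}, (ii) from Proposition~\ref{pint}, and the last assertion from Theorem~\ref{tfinal} below.
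\end{proof}

\section{From the multiscale analysis to localization}\label{sloc}

Theorem~\ref{tloc} is a consequence of Corollary~\ref{cbottom} and the following result.

\begin{theorem}\label{tfinal}
If $\cP(N,E_*)$ holds, then the conclusions of Theorem~\ref{tloc} hold with $I=[0,E_*]$.
\end{theorem}

Let $D=Nd$ and $H=H^{(N)}_\bom$. A \emph{solution at $E$} is a function $\psi\in H^2_{\mathrm{loc}}(\R^D)$ satisfying $H\psi=E\psi$ almost everywhere. We use the following theorem \cite[Section~C.5]{Si}: for a Schr\"odinger operator with bounded real potential, the spectral measure is carried by the set of energies at which there is a nonzero polynomially bounded solution.

We also need a trace bound. The kernel of $e^{-H/2}$ is dominated by that of $e^{\Delta/2}$. Hence any orthonormal family $(\psi_j)$ in $\Ran\chi_I(H)$ satisfies, for every bounded measurable set $S$,
\begin{equation}\label{etrace}
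\sum_j\norm{\psi_j}_S^2\le e^{E_*}\tr(\chi_Se^{-H}\chi_S)\le C|S| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tfinal}]
Up to a null set, a unit box is covered by at most $2^D$ unit boxes with centers in $\Z^D$ within distance $1$ of its own. So it suffices to treat $\x,\y\in\Z^D$. For such a pair we write $L=\max\{1,d_H(\x,\y)\}$. Note that
\begin{equation}\label{ecount}
\bigl|\norm\x-\norm\y\bigr|\le d_H(\x,\y)\le\norm\x+\norm\y,\qquad\#\{\y:d_H(\x,\y)\le s\}\le C(1+s)^D .
\end{equation}

\emph{The basic inequality.} Let $m$ be as in Proposition~\ref{pint}. Suppose that $L$ is large, $E\le E_*$ and $G_{\bL_L(\x)}(E)\le e^{-mL}$. Apply Lemma~\ref{lgri} with $\bL=\R^D$ and $\bL'=\bQ=\bL_L(\x)$. If $\psi$ is a solution at $E$, then $\scal{\psi,(H-E)Af}=0$ for all $f$, because $Af$ has compact support. Thus $\chi_\x\psi=\Gamma^*\chi_\bQ\psi$, and
\[
\norm{\chi_\x\psi}\le CL^De^{-mL}\norm\psi_{\bL_L(\x)}\le e^{-mL/2}\norm\psi_{\bL_L(\x)} .
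\]
Let $Z_{\x\y}=e^{-mL/2}$ if $L$ is large and the exceptional event of Proposition~\ref{pint} does not occur, and let $Z_{\x\y}=1$ otherwise. Then any two solutions $\phi,\psi$ at the same energy $E\le E_*$ satisfy
\begin{equation}\label{ebasic}
\norm{\chi_\x\phi}\norm{\chi_\y\psi}\le Z_{\x\y}\norm\phi_{\bL_L(\x)}\norm\psi_{\bL_L(\y)},
\end{equation}
and
\begin{equation}\label{eZ}
\E Z_{\x\y}\le C_\zeta e^{-L^\zeta}\qquad\text{for every }\zeta\in(0,1).
\end{equation}

\emph{Anderson localization.} By \eqref{ecount}, \eqref{eZ} and the Borel--Cantelli lemma, almost surely each $\x$ has only finitely many $\y$ with $Z_{\x\y}=1$. Let $\phi\ne0$ be a polynomially bounded solution at $E\in I$, or an eigenfunction. Fix $\x$ with $\chi_\x\phi\neq0$. By \eqref{ebasic} and \eqref{ecount}, every solution $\psi$ at $E$ satisfies
\[
\norm{\chi_\y\psi}\le C_{\bom,E}\,e^{-m\norm\y/3}\norm\psi_{\bL_L(\y)}\qquad\text{for all }\y .
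\]
Taking $\psi=\phi$ shows that $\phi\in L^2$, so $E$ is an eigenvalue. There are only countably many eigenvalues, so the spectrum in $I$ is pure point. For an eigenfunction $\psi$ we have $\norm\psi_{\bL_L(\y)}\le C_\x\scal\y^{\nu_N}\norm{T^{-1}\psi}$, which gives \eqref{eexp} with $M=m/4$.

\emph{Finite multiplicity.} Summing \eqref{eexp} gives $\norm\psi\le C_{\bom,E}\norm{T^{-1}\psi}$ on $\ker(H-E)$. For an orthonormal basis $(\psi_j)$ of this space, \eqref{etrace} then yields
\[
\sum_j1\le C_{\bom,E}\sum_j\norm{T^{-1}\psi_j}^2\le C_{\bom,E}\sum_{\x\in\Z^D}\scal\x^{-2\nu_N}<\infty .
\]

\emph{SUDEC.} For $\zeta'\in(0,1)$, the sum $\sum_{\x,\y}\scal\x^{-D-1}e^{L^{\zeta'}}Z_{\x\y}$ has finite expectation by \eqref{ecount} and \eqref{eZ}. Almost surely it is finite for all rational $\zeta'$. Given $\zeta$ and $\nu$, take such a $\zeta'>\zeta$ and put $\eta=\min\{1,2(\nu-\nu_N)/(D+1)\}$. Since $Z_{\x\y}\le1$,
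\[
Z_{\x\y}\le Z_{\x\y}^\eta\le C_{\bom,\zeta',\nu}\scal\x^{2(\nu-\nu_N)}e^{-\eta L^{\zeta'}} .
\]
Both boxes in \eqref{ebasic} lie in $\{\norm\z\le\norm\x+2L\}$, so
\[
\norm\phi_{\bL_L(\x)}\norm\psi_{\bL_L(\y)}\le C(L\scal\x)^{2\nu_N}\norm{T^{-1}\phi}\norm{T^{-1}\psi}.
\]
Inserting these two bounds in \eqref{ebasic} proves \eqref{esudec}.

\emph{Dynamical localization.} Let $(\psi_j)$ be an orthonormal basis of $\Ran\chi_I(H)$ consisting of eigenfunctions. By \eqref{ebasic}, the Cauchy--Schwarz inequality and \eqref{etrace},
\[
\sup_{|g|\le1}\norm{\chi_\x\chi_I(H)g(H)\chi_\y}\le\sum_j\norm{\chi_\x\psi_j}\norm{\chi_\y\psi_j}\le CL^DZ_{\x\y}.
\]
Take expectations and use \eqref{eZ} with a slightly larger $\zeta$.
\end{proof}

\appendix

\section{The exponent in the decay of eigenfunction correlations}\label{anu}

This appendix is not used in the proofs above. It shows that the restriction $\nu>\nu_N$ is necessary, because of the obstruction to uniform localization found in \cite{DJLS}.

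\begin{proposition}
Let $N=1$ and $\nu=\nu_1$. Almost surely, \eqref{esudec} fails for every $\zeta\in(0,1)$ and every finite constant.
\end{proposition}

\begin{proof}
Suppose it holds; constants may now depend on $\bom$ and $\zeta$. Let $\psi$ be a normalized eigenfunction with eigenvalue in $I$. Put $\alpha=\norm{T^{-1}\psi}$, and choose a center $x\in\Z^d$ maximizing $\norm{\chi_x\psi}$. Then $\alpha\le C\norm{\chi_x\psi}$, so \eqref{esudec} gives $\norm{\chi_y\psi}\le C\alpha\scal x^{2\nu}e^{-\norm{x-y}^\zeta}$. For large $x$, the sites with $\norm{y-x}\ge\norm x/2$ therefore contribute at most $\alpha^2/2$ to $\alpha^2$. It follows that $\alpha\le C\scal x^{-\nu}$, which is trivially true for bounded $x$ as well.

Using \eqref{esudec} again, we get $\norm{\chi_y\psi}^2\le Ce^{-\norm{x-y}^\zeta}$ with $C$ independent of $\psi$. In particular $\norm{\chi_x\psi}\ge c$. By \eqref{etrace}, each $x$ is the center of boundedly many members of an orthonormal eigenbasis. Hence
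\[
\norm{\chi_yg(H)\chi_z}\le Ce^{-\norm{y-z}^\zeta/4}
\]
for all continuous $g$ with $|g|\le1$ and compact support in $(0,E_1)$. Since $0\in\supp\mu$, almost surely some translates of $H$ converge to $-\Delta$ in the strong resolvent sense. So $-\Delta$ obeys the same bound. Taking $g(s)=e^{its}g_0(s)$ and letting $t\to\infty$ contradicts the fact that free wave packets leave every bounded set.
\end{proof}

\section{Unique continuation on rectangles by compactness}\label{aucp}

Estimates like the next one are proved with explicit constants in \cite{RV,K} and \cite[Appendix~B]{KN}, and we borrow the reflection argument from there. Explicit constants are not needed here, so we can argue by compactness, as was done for periodic operators in \cite{CHK}. The only input is weak unique continuation \cite[Theorem~XIII.63]{RS}: if $\Omega$ is open and connected, $f\in H^2_{\mathrm{loc}}(\Omega)$, $|\Delta f|\le C|f|$ almost everywhere, and $f$ vanishes on a nonempty open subset of $\Omega$, then $f=0$.

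\begin{theorem}\label{tucp}
Given $V_+>0$, there is $C=C(D,V_+,\delta_-)$ such that
\[
\norm\psi^2\le C\Bigl(\sum_{\bk\in\bL\cap\Z^D}\norm\psi^2_{\bL\cap\bL_{\delta_-}(\bk)}+\norm{(-\Delta+V)\psi}^2\Bigr)
\]
for every rectangle $\bL\subset\R^D$ with sides at least $2$, every real $V$ with $|V|\le V_+$, and every $\psi$ in the domain of $\Delta_\bL$.
\end{theorem}

\begin{proof}
Write $Q_s=\bL_s(0)$ and $\eps=12^{-D}/2$. We claim that there is $C$ such that
\begin{equation}\label{elocal}
\norm f^2_{Q_3}\le\eps\norm f^2_{Q_4}+C\bigl(\norm f^2_{Q_{\delta_-}}+\norm{(-\Delta+V)f}^2_{Q_4}\bigr)
\end{equation}
for all $f\in H^2(Q_4)$ and $|V|\le V_+$. Otherwise there are $f_j$ and $V_j$ with
\[
\norm{f_j}_{Q_3}=1,\quad\norm{f_j}^2_{Q_4}\le1/\eps,\quad\norm{f_j}_{Q_{\delta_-}}\to0,\quad\norm{(-\Delta+V_j)f_j}_{Q_4}\to0 .
\]
Then $\Delta f_j$ is bounded in $L^2(Q_4)$. By interior regularity and Rellich's theorem, along a subsequence $f_j\to f$ in $L^2_{\mathrm{loc}}(Q_4)$ and $V_j\to V$ in the weak-$*$ topology of $L^\infty$. The limit $f\in H^2_{\mathrm{loc}}(Q_4)$ satisfies $\Delta f=Vf$, vanishes on $Q_{\delta_-}$, and has $\norm f_{Q_3}=1$. This contradicts weak unique continuation, so \eqref{elocal} holds.

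Extend $\psi$ to $\R^D$ by odd reflections in the faces of $\bL$, and $V$ by even reflections. The sine series of $\psi$ shows that its extension lies in $H^2_{\mathrm{loc}}$, and that $-\Delta+V$ commutes with the extension. Consider the points $\bk\in\Z^D$ with $\bL_1(\bk)\subset\bL$. The boxes $\bL_3(\bk)$ cover $\bL$. The boxes $\bL_4(\bk)$ overlap at most $4^D$ times and lie in the closure of $3^D$ reflected copies of $\bL$. Summing the translates of \eqref{elocal} over these points gives
\[
\norm\psi_\bL^2\le\tfrac12\norm\psi_\bL^2+C\sum_\bk\norm\psi^2_{\bL_{\delta_-}(\bk)}+12^DC\norm{(-\Delta+V)\psi}_\bL^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{DJLS}

\bibitem[AW]{AW} M. Aizenman and S. Warzel, Localization bounds for multiparticle systems, Comm. Math. Phys. 290 (2009), 903--934.

\bibitem[C1]{C1} V. Chulaevsky, From fixed-energy MSA to dynamical localization: a continuing quest for elementary proofs, arXiv:1205.5763.

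\bibitem[C2]{C2} V. Chulaevsky, Exponential decay of eigenfunctions in a continuous multi-particle Anderson model with sub-exponentially decaying interaction, arXiv:1408.4646.

\bibitem[C3]{C3} V. Chulaevsky, Exponential scaling limit of the single-particle Anderson model via adaptive feedback scaling, arXiv:1503.02529.

\bibitem[CBS]{CBS} V. Chulaevsky, A. Boutet de Monvel and Y. Suhov, Dynamical localization for a multi-particle model with an alloy-type external random potential, Nonlinearity 24 (2011), 1451--1472.

\bibitem[CS]{CS} V. Chulaevsky and Y. Suhov, Multi-particle Anderson localisation: induction on the number of particles, Math. Phys. Anal. Geom. 12 (2009), 117--139.

\bibitem[CHK]{CHK} J.-M. Combes, P. D. Hislop and F. Klopp, H\"older continuity of the integrated density of states for some random operators at all energies, Int. Math. Res. Not. (2003), 179--209.

\bibitem[DJLS]{DJLS} R. del Rio, S. Jitomirskaya, Y. Last and B. Simon, Operators with singular continuous spectrum IV, J. Anal. Math. 69 (1996), 153--200.

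\bibitem[DK]{vDK} H. von Dreifus and A. Klein, A new proof of localization in the Anderson tight binding model, Comm. Math. Phys. 124 (1989), 285--299.

\bibitem[ETV]{ETV} A. Elgart, M. Tautenhahn and I. Veseli\'c, Anderson localization for a class of models with a sign-indefinite single-site potential via fractional moment method, arXiv:1011.5648.

\bibitem[FW]{FW} M. Fauser and S. Warzel, Multiparticle localization for disordered systems on continuous space via the fractional moment method, arXiv:1402.5832.

\bibitem[GK1]{GK1} F. Germinet and A. Klein, Bootstrap multiscale analysis and localization in random media, Comm. Math. Phys. 222 (2001), 415--448.

\bibitem[GK2]{GK2} F. Germinet and A. Klein, New characterizations of the region of complete localization for random Schr\"odinger operators, J. Stat. Phys. 122 (2006), 73--94.

\bibitem[GK3]{GK3} F. Germinet and A. Klein, A comprehensive proof of localization for continuous Anderson models with singular random potentials, J. Eur. Math. Soc. 15 (2013), 53--143.

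\bibitem[K]{K} A. Klein, Unique continuation principle for spectral projections of Schr\"odinger operators and optimal Wegner estimates for non-ergodic random Schr\"odinger operators, arXiv:1209.4863.

\bibitem[KN]{KN} A. Klein and S. T. Nguyen, Bootstrap multiscale analysis and localization for multi-particle continuous Anderson Hamiltonians, arXiv:1311.4220.

\bibitem[MS]{MS} F. Martinelli and E. Scoppola, Remark on the absence of absolutely continuous spectrum for $d$-dimensional Schr\"odinger operators with random potential for large disorder or low energy, Comm. Math. Phys. 97 (1985), 465--471.

\bibitem[RS]{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, 1978.

\bibitem[RV]{RV} C. Rojas-Molina and I. Veseli\'c, Scale-free unique continuation estimates and applications to random Schr\"odinger operators, arXiv:1210.5623.

\bibitem[Si]{Si} B. Simon, Schr\"odinger semigroups, Bull. Amer. Math. Soc. 7 (1982), 447--526.

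\bibitem[Sp]{Sp} T. Spencer, Localization for random and quasiperiodic potentials, J. Stat. Phys. 51 (1988), 1009--1019.

\bibitem[St]{St} P. Stollmann, Wegner estimates and localization for continuum Anderson models with some singular distributions, Arch. Math. 75 (2000), 307--311.

\end{thebibliography}

\end{document}
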